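\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\OG}{\mathrm{O}}
\newcommand{\UG}{\mathrm{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\disc}{\operatorname{disc}}
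\newcommand{\mass}{\operatorname{mass}}
\newcommand{\intf}[1]{\langle #1\rangle}
\newcommand{\Leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\XFer}{X_{48}}
\newcommand{\Xfs}{X_{56}}
\newcommand{\Xfsb}{\overline{X}_{56}}
\newcommand{\Nw}{N^{\mathrm{w}}}

\begin{document}

\title[Smooth quartic surfaces isomorphic to the Fermat quartic]
{On the smooth quartic surfaces isomorphic to\\ the Fermat quartic in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the smooth quartic surfaces in odd characteristic $p$ that are isomorphic to the Fermat quartic.
Up to projective equivalence, there is one if $p=3$, and there are three if $p\equiv 1 \bmod 4$.
For all other odd primes there are more, and from $p=23$ on their number is a quasi-polynomial in $p$ of degree $19$.
For large $p$, we also determine which configurations of lines occur on these surfaces.
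\end{abstract}

\maketitle

\section{Introduction}

The $K3$ surface underlying the complex Fermat quartic
$$
\XFer\colon\quad x_1^4+x_2^4+x_3^4+x_4^4=0
$$
can be embedded in $\P^3$ in essentially different ways.
Shimada and Shioda~\cite{SS} wrote down a second embedding, and showed that it survives in every characteristic $p>3$.
In this paper we consider all smooth quartic models of the Fermat quartic in all odd characteristics.

Let $S_X$ be the N\'eron--Severi lattice of $\XFer$.
It has rank $20$ and determinant $-64$, and is generated by lines.
Put $a:=-1-2\sqrt{-2}$, and let $\Xfs$ be the surface
$$
y_1^3y_2+y_1y_2^3+y_3^3y_4+y_3y_4^3+(y_1y_4+y_2y_3)\bigl(a(y_1y_3+y_2y_4)+(a+3)(y_1y_2-y_3y_4)\bigr)=0.
$$
Changing the sign of $\sqrt{-2}$ gives a surface $\Xfsb$.
Throughout, $k$ is an algebraically closed field of odd characteristic $p$, and
$\XFer(p)$, $\Xfs(p)$, $\Xfsb(p)$ are the surfaces over $k$ with the same equations.

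\begin{theorem}[Shimada and Shioda~\cite{SS}]\label{thm:SS}
The complex surface $\Xfs$ is smooth and has exactly $64$ projective automorphisms.
There is an isomorphism $\XFer\to\Xfs$ over the $8$th cyclotomic field whose reduction at any prime over $p>3$ is an isomorphism.
In characteristic $0$ and in characteristic $p>3$, the surface contains exactly $56$ lines, and their classes generate $S_X$.
\end{theorem}

\begin{theorem}[Degtyarev~\cite{Deg}]\label{thm:Deg}
Every complex smooth quartic surface isomorphic to $\XFer$ is projectively equivalent to exactly one of $\XFer$, $\Xfs$, $\Xfsb$.
\end{theorem}

In~\cite[Section 1.5]{Deg}, Degtyarev points out that his classification gives an upper bound in positive characteristic as long as the surface is not supersingular.
He leaves the supersingular case open, and expects many smooth models when $p$ is large.
For the Fermat quartic, this is the case $p\equiv 3\bmod 4$.

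By a \emph{model} we mean a smooth quartic surface in $\P^3_k$ that is isomorphic to $\XFer(p)$ as an abstract surface.
Models are counted up to projective equivalence, and $N(p)$ denotes their number.
With $\zeta$ the Riemann zeta function, we put
$$
c:=\frac{1025}{1024}\prod_{i=1}^{10}|\zeta(1-2i)|=5.481\ldots\times 10^{-12},
\qquad
M:=2^5\cdot 3^3\cdot 5^2\cdot 7\cdot 11\cdot 13\cdot 17\cdot 19 .
$$
Our first result says exactly when the surfaces of Theorem~\ref{thm:Deg} account for all models.

\begin{theorem}\label{thm:main1}
{\rm (1)} If $p\equiv 1\bmod 4$, then $N(p)=3$, and the models are $\XFer(p)$, $\Xfs(p)$ and $\Xfsb(p)$.
\par
{\rm (2)} We have $N(3)=1$.
\par
{\rm (3)} If $p\equiv 3\bmod 4$ and $p>3$, then $N(p)\ge 4$ and $N(p)>c\,(p-55)\,p^{18}$.
\end{theorem}

For example, $N(59)>10^{21}$, whereas $N(61)=3$.
The second result describes $N(p)$ in the supersingular case, and shows that the last bound is asymptotically sharp.

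\begin{theorem}\label{thm:main2}
There exist a polynomial
$$
F(x)=c\,\Bigl(x^{19}-\frac{386925264}{7159051}\,x^{18}+\cdots\Bigr)\;\in\;\Q[x]
$$
and polynomials $G_r(x)\in\Q[x]$ of degree at most $9$, indexed by $r\in(\Z/M\Z)^\times$, such that
$$
N(p)=F(p)+G_{p\bmod M}(p)
$$
for every prime $p\ge 23$ with $p\equiv 3\bmod 4$.
Only $O(p^{17})$ of the models have a non-trivial projective automorphism.
\end{theorem}

We then turn to lines.
The \emph{line graph} of a smooth quartic has the lines on it as vertices, two of them being joined if they meet.
For a finite graph $\Gamma$, let $N(p,\Gamma)$ be the number of models with line graph $\Gamma$.
Let $\rho(\Gamma)$ be the least Picard number of a \emph{complex} smooth quartic with line graph $\Gamma$, with $\rho(\Gamma)=\infty$ if there is no such quartic.

\begin{theorem}\label{thm:main3}
Let $p$ run through the primes $p>10^8$ with $p\equiv 3\bmod 4$.
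\par
{\rm (1)} If $\rho(\Gamma)=\infty$, then $N(p,\Gamma)=0$.
\par
{\rm (2)} If $\rho(\Gamma)\le 19$, then $N(p,\Gamma)=c_\Gamma\,p^{20-\rho(\Gamma)}+O(p^{19-\rho(\Gamma)})$ for a rational number $c_\Gamma>0$.
\par
{\rm (3)} If $\rho(\Gamma)=20$, then $N(p,\Gamma)$ is the number of projective equivalence classes of complex smooth quartics $Y$ with line graph $\Gamma$ whose transcendental lattice $T_Y$ satisfies $\Leg{-\det T_Y}{p}=-1$.
\end{theorem}

Thus every configuration of lines that has moduli over $\C$ appears on a model of the Fermat quartic, once $p\equiv 3\bmod 4$ is large.
Degtyarev, Itenberg and Sert\"oz~\cite{DIS} showed that there are ten complex smooth quartics with more than $52$ lines, and a one-parameter family with $52$ lines.
Their classification gives the following.

\begin{corollary}\label{cor:lines}
Let $p>10^8$ and $p\equiv 3\bmod 4$.
The models with at least $56$ lines are as follows:
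\begin{itemize}
\item three with $56$ lines, for every such $p$;
\item one more with $56$ lines, and one with $60$ lines, if $\Leg{-15}{p}=-1$;
\item two further ones with $60$ lines, if $\Leg{-55}{p}=-1$;
\item one with $64$ lines, if $\Leg{-3}{p}=-1$.
\end{itemize}
At most ten models have more than $52$ lines, while the number of models with exactly $52$ lines tends to infinity with $p$.
\end{corollary}

\begin{remark}
The proof expresses all coefficients of $F$ and $G_r$ as finite sums of masses of lattices, but we evaluate only the two displayed above.
In particular, we do not find the numerical value of $N(p)$ for any $p>3$ with $p\equiv 3\bmod 4$.
The bound $10^8$ comes from Hadamard's inequality and is not claimed to be optimal.
Our arguments use no machine computation beyond what is contained in~\cite{Deg, DIS, SS}.
\end{remark}

Theorem~\ref{thm:main2} is an analogue of the Eichler--Deuring formula for the number of supersingular elliptic curves.
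The factor $(p^{20}-1)/(p+1)$ behind its leading term occurs in the cycle class of the superspecial locus computed by Ekedahl and van der Geer~\cite{EvdG}, and Wang~\cite{Wang} gave a mass formula for superspecial loci of orthogonal Shimura varieties.
These are weighted counts, and they do not single out the very ample classes.
We remove the weights by summing over automorphisms, as in the class number formula of Hashimoto and Ibukiyama~\cite{HI}.
We isolate the smooth quartics by inverting a triangular system of masses, an idea that King~\cite{King} used for unimodular lattices without roots.
What makes this work uniformly in $p$ is that the system can be chosen independent of $p$.
Theorem~\ref{thm:main1}\,(2) is a quick consequence of a known criterion, and is included for completeness.

Section~\ref{sec:prelim} contains the facts on lattices that we need.
In Section~\ref{sec:Fermat} we prove Theorem~\ref{thm:main1}, except for its last inequality.
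That inequality and Theorem~\ref{thm:main2} are proved in Section~\ref{sec:count}.
Section~\ref{sec:lines} treats the lines.

\section{Preliminaries on lattices}\label{sec:prelim}

\subsection{Polarized lattices}
Lattices over $\Z$ are even and non-degenerate.
We write $\disc(L)=L^\vee/L$ for the discriminant group of $L$, and $q_L$ for its discriminant form; see~\cite{Nik}.
The hyperbolic plane is denoted by $U$, the lattice of rank one generated by a vector of square $n$ by $[n]$, and $L$ with its form multiplied by $n$ by $L(n)$.
Let $\Lambda$ be the even unimodular lattice of signature $(3,19)$.

A \emph{polarized lattice} is a lattice $K$ of signature $(1,r-1)$, where $1\le r\le 22$, together with a vector $h\in K$ such that $\intf{h,h}=4$.
A vector $v\in K$ is \emph{bad} if $(\intf{v,v},\intf{v,h})$ is $(-2,0)$ or $(0,2)$, and is a \emph{line} if this pair is $(-2,1)$.
We call $K$ \emph{admissible} if it has no bad vectors.
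The \emph{line graph} of $K$ has the lines as vertices, two being joined if their product is $1$.

By Saint-Donat~\cite{SD}, a nef class $h$ of square $4$ on a $K3$ surface in characteristic $\ne 2$ is very ample if and only if the N\'eron--Severi lattice polarized by $h$ is admissible.
In that case the lines of the lattice are the classes of the lines on the quartic.

We run one argument in two settings. Each consists of a notion of \emph{special} vector and a bound $p_0$:
\begin{itemize}
\item[(I)] the special vectors are the bad vectors, and $p_0=23$;
\item[(II)] the special vectors are the bad vectors and the lines, and $p_0=10^8$.
\end{itemize}
Let $K^\flat$ be the primitive closure in $K$ of the span of $h$ and the special vectors.

\begin{lemma}\label{lem:bounds}
Let $(K,h)$ be a polarized lattice.
\par
{\rm (1)} The group $\OG(K,h)$ of isometries fixing $h$ is finite, and its exponent divides $M$.
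\par
{\rm (2)} Let $R_K\subset h^\perp$ consist of the bad vectors of square $-2$ and the vectors $h-2e$, where $e$ is bad of square $0$. Then $R_K$ is a root system.
\par
{\rm (3)} We have $|\det K^\flat|<10^8$, and all prime factors of $\det K^\flat$ are less than $p_0$.
\end{lemma}

\begin{proof}
(1) The lattice $h^\perp$ is definite of rank at most $21$, and $M$ is the least common multiple of the integers $d$ with $\varphi(d)\le 21$.

(2) A vector $v=h-2e$ has square $-4$ and even product with all of $h^\perp$.
So the reflection in $v$ preserves $h^\perp$, and permutes its vectors of square $-2$.
We have $-v=h-2(h-e)$ with $h-e$ bad, and $\intf{h-2e,h-2e'}=4\intf{e,e'}-4$.
Hence two such vectors are orthogonal or equal up to sign, and the reflection in $v$ preserves $R_K$.
The reflection in a bad vector of square $-2$ lies in $\OG(K,h)$, so it preserves $R_K$ too.

(3) The projection of a special vector to $h^\perp\otimes\Q$ has square $-2$, $-1$ or $-9/4$.
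Hadamard's inequality gives $|\det K^\flat|\le 4\,(9/4)^{21}<10^8$, which settles setting (II).
In setting (I), the lattice $\Z h\oplus\Z R_K$ has finite index in $K^\flat$.
Up to sign and a power of $2$, its determinant is a product of determinants of irreducible Cartan matrices of size at most $21$.
Each of these is at most $22$.
\end{proof}

\subsection{The mass formula}
Let $T$ be a definite lattice over $\Z$, or a totally definite Hermitian lattice over $\Z[\zeta_m]$, where $\zeta_m$ is a root of unity of order $m\ge 3$.
Then $\mass(T)$ is the sum of $1/|\Aut(T')|$ over the classes $T'$ in the genus of $T$.
We use Siegel's formula in the following form; see~\cite{CS, GY}.
We have
\begin{equation}\label{eq:Siegel}
\mass(T)=C\prod_v\mu_v(T_v),
\end{equation}
where $v$ runs, in order of increasing norm, through the finite places of $\Q$ or of $\Q(\zeta_m+\zeta_m^{-1})$ respectively.
The constant $C>0$ depends only on the rank and on $m$, and $\mu_v(T_v)>0$ depends only on the isometry class of the completion $T_v$.

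Suppose that $v$ has residue field $\F_p$ with $p$ odd.
In the Hermitian case, suppose also that $p\nmid m$ and that $v$ is inert in $\Q(\zeta_m)$.
If $T_v=T_0\oplus T_1(p)$ with $T_0$ and $T_1$ unimodular, then
\begin{equation}\label{eq:local}
\mu_v(T_v)=\delta\,p^{(\dim G+\dim\bar G)/2}\big/\,|\bar G(\F_p)| .
\end{equation}
Here $G$ is the isometry group of $T_v\otimes\Q$, and $\bar G$ is the product of the isometry groups of $T_0/pT_0$ and $T_1/pT_1$.
The factor $\delta$ is $2$ in the orthogonal case and $1$ in the Hermitian case.

For $n\ge 1$, we define a monic polynomial of degree $n-1$ by
$$
P_n(x):=\frac{x^n-(-1)^n}{x+1}.
$$

\begin{lemma}\label{lem:ratio}
Let $T_v=T_0\oplus T_1(p)$ be as above, and let $T'_v$ be unimodular of the same rank.
\par
{\rm (1)} In the orthogonal case, suppose that the rank is $t$, that $T_1/pT_1$ is an anisotropic plane, and that $\det T_v=p^2\det T'_v$ up to squares of units.
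Put $\varepsilon:=0$ for odd $t$, and $\varepsilon:=\Leg{(-1)^{t/2}\det T'_v}{p}$ for even $t$. Then
$$
\mu_v(T_v)/\mu_v(T'_v)=\tfrac12\bigl(P_{t-1}(p)-\varepsilon\,p^{t/2-1}\bigr).
$$
\par
{\rm (2)} In the Hermitian case, suppose that the rank is $n$ and that $T_1$ has rank $1$. Then $\mu_v(T_v)/\mu_v(T'_v)=P_n(p)$.
\end{lemma}

\begin{proof}
(1) If $t=2$, then $\varepsilon=-1$ and both sides are $1$.
Otherwise, by~\eqref{eq:local}, the ratio is
$p^{2-t}\,|\OG_t^{\varepsilon}|/(|\OG_{t-2}^{-\varepsilon}|\,|\OG_2^-|)$ in terms of the orthogonal groups over $\F_p$.
We have $|\OG_2^-|=2(p+1)$.
The number $p^{2-t}\,|\OG_t^{\varepsilon}|/|\OG_{t-2}^{-\varepsilon}|$ is $p^{t-1}-1$ for odd $t$, and is $(p^{t/2}-\varepsilon)(p^{t/2-1}-\varepsilon)$ for even $t$.

(2) The ratio is $p^{1-n}\,|\UG_n|/(|\UG_{n-1}|\,|\UG_1|)=(p^n-(-1)^n)/(p+1)$.
\end{proof}

\section{The Fermat quartic surface $\XFer(p)$}\label{sec:Fermat}

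We write $X$ for the $K3$ surface over $k$ underlying $\XFer(p)$, and regard $S_X$ as a sublattice of $\Pic(X)$ by specialization.
For standard facts on $K3$ surfaces we refer to~\cite{Huy}.

\subsection{Superspecial quartics}
A $K3$ surface $Y$ over $k$ is \emph{superspecial} if the Frobenius image of $H^2(Y,\OOO_Y)$ in $H^2_{\mathrm{dR}}(Y)$ is $H^0(Y,\Omega^2_Y)$.
Put $B:=d\OOO_Y\subset\Omega^1_Y$.
By~\cite[Section 9]{vdGK}, an equivalent condition is that $H^1(B)\to H^1(\Omega_Y^1)$ is not injective.
By Ogus~\cite{Ogus79} (see also~\cite{EvdG}) and the Tate conjecture~\cite{MP}, there is exactly one superspecial $K3$ surface over $k$.
It has Picard number $22$, and the discriminant form of its N\'eron--Severi lattice is the anisotropic plane over $\F_p$.

The next criterion is essentially known; compare Bhatt and Singh~\cite{BS}, and the general formula for the Artin invariant due to Takamatsu and Yoshikawa~\cite{TY}.
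We give a short proof that covers all odd $p$.

\begin{proposition}\label{prop:criterion}
A smooth quartic $Y=\{f=0\}$ is superspecial if and only if
\begin{equation}\label{eq:criterion}
f^{p-2}\in(x_1^p,\,x_2^p,\,x_3^p,\,x_4^p).
\end{equation}
\end{proposition}

\begin{proof}
Let $Y_2$ be the scheme $\{f^2=0\}$, and let $I\subset\OOO_{Y_2}$ be the ideal of $Y$.
Raising to the $p$th power defines a map $\Fr_2\colon\OOO_Y\to\OOO_{Y_2}$.
We identify $H^2(\OOO_Y)$ with $H^3(\P^3,\OOO(-4))$, and $H^2(\OOO_{Y_2})$ with $H^3(\P^3,\OOO(-8))$.
Then $\Fr_2$ sends the generator $1/(x_1x_2x_3x_4)$ to $f^{p-2}/(x_1x_2x_3x_4)^p$.
So~\eqref{eq:criterion} says that $\Fr_2$ vanishes on $H^2(\OOO_Y)$.

Either condition of the proposition implies that Frobenius vanishes on $H^2(\OOO_Y)$, so we assume this.
Then $H^1(B)\cong H^2(\OOO_Y)$.
Let $\beta\in H^1(B)$ be non-zero, with images $\eta\in H^2(\OOO_Y)$ and $\bar\beta\in H^1(\Omega^1_Y)$.
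Differentiation maps the exact sequence
$$
0\to\OOO_Y\oplus I\xrightarrow{\;\Fr_2+\,\mathrm{incl}\;}\OOO_{Y_2}\to B\to 0
$$
to the conormal sequence $0\to I\to\Omega^1_{\P^3}|_Y\to\Omega^1_Y\to 0$.
Let $\partial$ be the coboundary of the latter.
It follows that $\Fr_2(\eta)=-\partial\bar\beta$ in $H^2(I)\subset H^2(\OOO_{Y_2})$, the inclusion being due to $H^1(\OOO_Y)=0$.
By the Euler sequence, the kernel of $\partial$ is spanned by the hyperplane class $c_1(h)$.

Now $\bar\beta\cup c_1(h)$ comes from $H^2(d\Omega_Y^1)$, because $du\wedge d\log w=d(u\,d\log w)$.
This group is a quotient of $H^2(\Omega^1_Y)=0$.
Since $c_1(h)^2=4\ne 0$, we see that $\partial\bar\beta=0$ if and only if $\bar\beta=0$.
\end{proof}

A monomial of $f^{p-2}$ outside the ideal in~\eqref{eq:criterion} has the form
\begin{equation}\label{eq:monomial}
\prod_{i=1}^4 x_i^{\,p-1-u_i},\qquad u_i\ge 0,\qquad u_1+u_2+u_3+u_4=4.
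\end{equation}
Let $p\equiv 3\bmod 4$.
For the Fermat polynomial, all $u_i$ would be $2$ modulo $4$, which is impossible.
Hence $X$ is superspecial, and \emph{the models are precisely the smooth quartics satisfying}~\eqref{eq:criterion}.

\begin{proof}[Proof of Theorem~\ref{thm:main1}\,{\rm (2)}]
For $p=3$, condition~\eqref{eq:criterion} says that $f=\sum a_{ij}x_i^3x_j$.
Smoothness forces the matrix $(a_{ij})$ to be invertible.
By the Lang--Steinberg theorem, it is of the form ${}^tg^{(3)}g$ with $g\in\mathrm{GL}_4(k)$, where $g^{(3)}$ is obtained by cubing the entries.
In the coordinates $gx$, the polynomial $f$ is the Fermat polynomial.
\end{proof}

\subsection{The three models coming from characteristic $0$}
Let $W$ be the ring of Witt vectors of $k$, and $\XXX$ the Fermat quartic over $W$.
Its $48$ lines are defined over $W$, so every class in $S_X$ comes from a line bundle on $\XXX$.
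The Picard group and the automorphism group of a $K3$ surface do not change under extensions of algebraically closed fields.
Hence Theorems~\ref{thm:SS} and~\ref{thm:Deg} apply to the geometric generic fiber of $\XXX$.

\begin{lemma}\label{lem:lift}
Every automorphism $\gamma$ of $X$ with $\gamma^*S_X=S_X$ lifts to $\XXX$.
\end{lemma}

\begin{proof}
Put $\XXX_n:=\XXX\otimes W/p^n$, and suppose that $\gamma$ has been lifted to $\gamma_n\in\Aut(\XXX_n)$.
The inclusion $\XXX_n\to\XXX_{n+1}$ and its composite with $\gamma_n$ are two liftings of $\XXX_n$.
They differ by a class $\tau\in H^1(X,\Theta_X)$, and $\gamma_n$ lifts if $\tau=0$.

The map $\Pic(\XXX_n)\to\Pic(X)$ is injective, so $\gamma_n$ permutes the line bundles with classes in $S_X$.
These bundles therefore extend to both liftings, and $\tau\cup c_1(s)=0$ for all $s\in S_X$.
Since $\det S_X=-64\ne 0$ in $k$, the classes $c_1(s)$ span the $20$-dimensional space $H^1(X,\Omega_X^1)$.
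By Serre duality, $\tau=0$.
We obtain a formal automorphism, which is algebraic by Grothendieck's existence theorem.
\end{proof}

\begin{corollary}\label{cor:distinct}
Let $p>3$.
The projective automorphism groups of $\Xfs(p)$ and $\Xfsb(p)$ have order dividing $64$, and that of $\XFer(p)$ has order $1536$.
These three models are distinct.
\end{corollary}

\begin{proof}
The lines on $\Xfs(p)$ generate $S_X$, and so do those on $\Xfsb(p)$.
Hence a projective automorphism of either surface, or a projective equivalence between them, gives an automorphism of $X$ preserving $S_X$.
It lifts to characteristic $0$, where Theorems~\ref{thm:SS} and~\ref{thm:Deg} apply.
The Hessian of the Fermat polynomial is $12^4(x_1x_2x_3x_4)^2$.
So the projective automorphisms of $\XFer(p)$ are monomial, and there are $4^3\cdot 4!=1536$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}\,{\rm (1)}]
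The coefficient of $(x_1x_2x_3x_4)^{p-1}$ in $(\sum x_i^4)^{p-1}$ is $(p-1)!/(\frac{p-1}{4})!^4\ne 0$.
Thus $X$ is ordinary, and $\Pic(X)$ has rank $20$.
The index of $S_X$ in $\Pic(X)$ divides $8$.
By comparison with characteristic $0$, the submodule $S_X\otimes\Z_2$ of $H^2(X,\Z_2(1))$ is primitive.
Hence $\Pic(X)=S_X$.

A very ample class of square $4$ on $X$ therefore extends to $\XXX$, and is very ample on the generic fiber.
After a finite extension of $W$, the polarized generic fiber is isomorphic to one of the three quartics of Theorem~\ref{thm:Deg}, all of which have smooth reduction.
By Matsusaka and Mumford~\cite{MM}, an isomorphism between the generic fibers of two smooth polarized families over a discrete valuation ring extends to the special fibers if these are not ruled.
So there are at most three models, and Corollary~\ref{cor:distinct} completes the proof.
\end{proof}

\subsection{A fourth model}

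\begin{proposition}\label{prop:fourth}
If $p\equiv 3\bmod 4$ and $p>3$, then $N(p)\ge 4$.
\end{proposition}

\begin{proof}
For $p\ne 7$, we take the smooth quartic
$$
x_1^3x_2+x_2^3x_3+x_3^3x_1+x_4^4=0.
$$
Give the variables the weights $1,4,2,0$ modulo $7$.
Both this polynomial and $x_1x_2x_3x_4$ have weight $0$.
For a monomial~\eqref{eq:monomial}, the exponent of $x_4$ is divisible by $4$, so $u_4=2$ and $u_1+u_2+u_3=2$.
Moreover $u_1+4u_2+2u_3\equiv 0\bmod 7$.
There is no solution, so this quartic is a model.
It has a projective automorphism of order $7$, and is therefore none of the models in Corollary~\ref{cor:distinct}.

For $p=7$, we take $f=g+x_4^4$, where
$$
g=x_1^4+x_2^4+x_3^4+3\,(x_1^2x_2^2+x_2^2x_3^2+x_3^2x_1^2).
$$
The $3\times 3$ matrix with diagonal entries $2$ and other entries $3$ has principal minors $2$, $-5$ and $8$, so the quartic is smooth.
The only monomials~\eqref{eq:monomial} that could occur in $f^5$ are $x_1^4x_2^6x_3^6x_4^4$ and those obtained by permuting $x_1,x_2,x_3$.
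The coefficient of $x_1^4x_2^6x_3^6$ in $g^4$ is
$$
24\cdot 3+24\cdot 3^2+28\cdot 3^3+12\cdot 3^4=2016\equiv 0\bmod 7,
$$
so the quartic is a model.
It has a projective automorphism of order $3$, which excludes $\Xfs(7)$ and $\Xfsb(7)$.
On the plane $x_3=0$, the Hessian of $f$ is a non-zero multiple of
$x_4^2\,(x_1^2+x_2^2)(2x_1^4+x_1^2x_2^2+2x_2^4)$.
This is not a square, which excludes $\XFer(7)$.
\end{proof}

\begin{remark}
The Schur quartic $x_1^4+x_1x_2^3+x_3^4+x_3x_4^3=0$ is a model for every $p\equiv 11\bmod 12$.
Indeed, in~\eqref{eq:monomial} we would have $u_2\equiv u_4\equiv 1\bmod 3$, and then $u_1+u_2$ and $u_3+u_4$ would both be positive multiples of $4$.
This model has $64$ lines, the maximum for a smooth quartic in characteristic $p>3$ by Rams and Sch\"utt~\cite{RS}.
\end{remark}

\section{The number of models}\label{sec:count}

We fix one of the settings (I) and (II).
In statements about lattices, $p$ is any prime $\ge p_0$.
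In statements about models, we also assume $p\equiv 3\bmod 4$.

\subsection{Reduction to lattices}
Suppose that the $p$-part of the discriminant form of a lattice is the anisotropic plane.
This plane has two isotropic lines over $\F_{p^2}$, and we call the choice of one of them an \emph{orientation}.
A \emph{triple} $(S,h,o)$ is a polarized lattice $(S,h)$ of rank $22$ whose discriminant form is the anisotropic plane over $\F_p$, together with an orientation $o$.

\begin{proposition}\label{prop:Torelli}
The models correspond bijectively to the isomorphism classes of admissible triples.
The projective automorphism group of a model is isomorphic to the automorphism group of its triple.
\end{proposition}

\begin{proof}
The crystalline period of $X$ is an orientation $o_X$ of $\Pic(X)$.
By Ogus's Torelli theorem~\cite{Ogus83}, the group $\Aut(X)$ acts faithfully on $\Pic(X)$, and its image consists of the isometries preserving $o_X$ and the ample cone.
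The models are the $\Aut(X)$-orbits of very ample classes of square $4$.
An isometry taking one ample class to another preserves the ample cone.
So it only remains to see that every admissible triple $(S,h,o)$ occurs.

By~\cite[Theorem 1.14.2]{Nik}, we have $S\cong\Pic(X)$, and $\OG(S)\to\OG(q_S)$ is surjective.
Hence $(S,o)\cong(\Pic(X),o_X)$.
Using $-1$ and reflections in vectors of square $-2$, which preserve $o_X$, we make $h$ nef.
Then $h$ is very ample by Saint-Donat's criterion.
\end{proof}

A \emph{quadruple} $\Sigma=(S,h,o,g)$ is a triple with an automorphism $g$.
The group $\Aut(\Sigma)$ is the centralizer of $g$ in $\Aut(S,h,o)$.
In a finite group, the reciprocals of the orders of the centralizers, taken over the conjugacy classes, add up to $1$.
Therefore
\begin{equation}\label{eq:Burnside}
N(p)=\sum_{\Sigma\ \mathrm{admissible}}\frac{1}{|\Aut(\Sigma)|}.
\end{equation}
Here and below, sums are over isomorphism classes.
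The eigenvalues of $g$ on $\disc(S)$ are $\xi$ and $\xi^{-1}=\xi^p$ for some $\xi\in\F_{p^2}$.
The order $m$ of $\xi$ is called the \emph{type} of $\Sigma$.
It divides both $M$ and $p+1$.

\subsection{Frames}
We fix a divisor $m$ of $M$, and write $\Phi_d$ for the $d$th cyclotomic polynomial.
The following definition does not involve $p$.

\begin{definition}
An \emph{$m$-frame} $\kappa=(K,h,g)$ is a polarized lattice with an isometry $g\in\OG(K,h)$ such that
\begin{itemize}
\item $K^\flat$ and $\Phi_m(g)K$ span $K\otimes\Q$, and
\item $\det K$ divides $M^{42}\det K^\flat$.
\end{itemize}
An \emph{embedding} of $\kappa$ in an $m$-frame, or in a quadruple of type $m$, is a primitive isometric embedding of $K$, compatible with $h$ and $g$, such that $\Phi_m(g)$ vanishes on the orthogonal complement of the image.
\end{definition}

By Lemma~\ref{lem:bounds}, the determinant of an $m$-frame is bounded, and its prime factors are less than $p_0$.
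There are finitely many definite lattices $h^\perp$ of bounded rank and determinant, so there are finitely many $m$-frames.

Let $\Sigma=(S,h,o,g)$ be a quadruple of type $m$.
Its \emph{core} is the primitive closure of $S^\flat+\Phi_m(g)S$ in $S$, equipped with $h$ and $g$.
The core has the same special vectors as $S$.

\begin{lemma}\label{lem:core}
The core of $\Sigma$ is an $m$-frame.
The embeddings of any $m$-frame in $\Sigma$ are the same as its embeddings in the core of $\Sigma$.
\end{lemma}

\begin{proof}
Let $K$ be the core.
Since $g$ is semisimple, $\Phi_m(g)K$ and $\Phi_m(g)S$ span the same space.
This gives the first condition for a frame.

Let $L$ be the orthogonal complement of $S^\flat=K^\flat$ in $S$.
As $p\nmid\det S^\flat$, we have $|\det L|=p^2\,|\det S^\flat|$ and $\disc(L\otimes\Z_p)=\disc(S)$.
For $d\mid M$, let $L_d$ be the kernel of $\Phi_d(g)$ on $L$.
These lattices are mutually orthogonal, and $K=L_m^\perp$.
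Since $g^M=1$, their sum contains $ML$.
Hence $\det L_m$ divides $M^{42}\det L$, and $L\otimes\Z_p$ is the orthogonal sum of the $L_d\otimes\Z_p$.

For $d\ne m$, the polynomials $\Phi_d$ and $\Phi_m$ are coprime modulo $p$, and $\Phi_m(g)$ kills $\disc(S)$.
So $L_d\otimes\Z_p$ is unimodular for $d\ne m$.
It follows that
$$
K\otimes\Z_p=(S^\flat\otimes\Z_p)\oplus\bigoplus_{d\ne m}(L_d\otimes\Z_p)
$$
is unimodular.
Since $S$ is unimodular at all other primes, $|\det K|$ is the prime-to-$p$ part of $|\det L_m|$.
This gives the second condition.

By the first condition, the image of any embedding of an $m$-frame in $\Sigma$ lies in $K$.
Conversely, an embedding in $K$ is an embedding in $\Sigma$, because $\Phi_m(g)$ vanishes on $K^\perp=L_m$.
\end{proof}

For an $m$-frame $\kappa$, let $e(\kappa,\,\cdot\,)$ denote the number of embeddings of $\kappa$.
With $\Sigma$ running through the quadruples of type $m$, we put
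$$
w_p(\kappa):=\sum_{\mathrm{core}(\Sigma)\cong\kappa}\frac{1}{|\Aut(\Sigma)|},
\qquad
E_p(\kappa):=\sum_{\Sigma}\frac{e(\kappa,\Sigma)}{|\Aut(\Sigma)|}.
$$
Clearly $0\le w_p(\kappa)\le E_p(\kappa)$.
By Lemma~\ref{lem:core}, we have $E_p(\kappa)=\sum_{\kappa'}e(\kappa,\kappa')\,w_p(\kappa')$.
An embedding between frames of the same rank is an isomorphism.
So this finite system is triangular with respect to the rank, and its matrix does not depend on $p$.
Inverting it, we obtain
\begin{equation}\label{eq:inversion}
w_p(\kappa)=\frac{E_p(\kappa)}{|\Aut(\kappa)|}+\sum_{\rank\kappa'>\rank\kappa}b(\kappa,\kappa')\,E_p(\kappa'),
\end{equation}
where the rational numbers $b(\kappa,\kappa')$ are independent of $p$.

\subsection{The dependence on $p$}
Let $\kappa=(K,h,g)$ be an $m$-frame, and put $t:=22-\rank K$.
Put $\varepsilon:=0$ for odd $t$, and $\varepsilon:=\Leg{(-1)^{t/2}|\det K|}{p}$ for even $t$.
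We define
$$
Q_\kappa(p):=
\begin{cases}
P_{t-1}(p)-\varepsilon\,p^{t/2-1} & \text{if $m\le 2$ and $t\ge 2$,}\\
P_n(p) & \text{if $m\ge 3$, $m\mid p+1$, and $t=n\varphi(m)$ with $n\ge 1$,}\\
0 & \text{otherwise.}
\end{cases}
$$

\begin{proposition}\label{prop:E}
There is a rational number $\nu(\kappa)\ge 0$ such that
$$
E_p(\kappa)=\nu(\kappa)\,Q_\kappa(p)\qquad\text{for all $p\ge p_0$.}
$$
If $m=1$, $g=\id$ and $t\ge 2$, then $\nu(\kappa)>0$ if and only if $K$ embeds primitively in $\Lambda$.
\end{proposition}

\begin{proof}
Recall that $p\nmid\det K$.
By the gluing theory of~\cite[Sections 1.4--1.6]{Nik}, a quadruple of type $m$ with an embedding of $\kappa$ is equivalent to the following data on $T=K^\perp$:
\begin{itemize}
\item a negative definite lattice $T$ of rank $t$, such that the $p$-part of $q_T$ is the anisotropic plane, with an orientation $o$;
\item an isometry $g_T$ of $(T,o)$ with $\Phi_m(g_T)=0$;
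\item an isomorphism $\psi$ from $-q_K$ onto the prime-to-$p$ part of $q_T$ that carries $g$ to $g_T$.
\end{itemize}
Thus $E_p(\kappa)$ is the sum of $1/|\Aut(T,o,g_T,\psi)|$ over these data.
It is rational, so it is enough to find a real constant $\nu(\kappa)$.

\emph{The case $m\le 2$.}
Here $g_T$ is the scalar $1$ or $-1$.
If $t<2$, or if $g$ does not act on $\disc(K)$ by that scalar, then there are no data, and we put $\nu(\kappa):=0$.
Otherwise the possible lattices $T$ form at most one genus, and if they exist, then
\begin{equation}\label{eq:Emass}
E_p(\kappa)=2\,|\OG(q_K)|\,\mass(T).
\end{equation}

We compare $T$ with a lattice $T'$ of signature $(2,t-2)$ and discriminant form $-q_K$.
Such a lattice exists if and only if $K$ embeds primitively in $\Lambda$.
We apply Nikulin's existence criterion~\cite[Theorem 1.10.1]{Nik} to both.
The congruences for the signature agree, because the anisotropic plane has signature $4$ modulo $8$.
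The conditions at a prime $\ell\ne p$ agree, because the ranks and the $\ell$-parts of the discriminant forms are equal and $\det T=p^2\det T'$.
At $p$ there is no condition on $T'$, and the condition on $T$ is that $\varepsilon=-1$ if $t=2$.

So if $T'$ does not exist, then neither does $T$, and we put $\nu(\kappa):=0$.
If $T'$ exists, then $T$ exists exactly when $Q_\kappa(p)\ne 0$.
In that case $T\otimes\Z_\ell\cong T'\otimes\Z_\ell$ for all $\ell\ne p$ by~\cite[Corollary 1.9.3]{Nik}.
Now~\eqref{eq:Siegel}, \eqref{eq:Emass} and Lemma~\ref{lem:ratio}\,(1) give the assertion with
$$
\nu(\kappa):=|\OG(q_K)|\cdot C\prod_\ell\mu_\ell(T'\otimes\Z_\ell)>0 .
$$

\emph{The case $m\ge 3$.}
The isometry $g_T$ makes $T$ a module over $\Z[\zeta_m]$, and the form on $T$ is the trace of a unique totally negative definite Hermitian form.
There are no data unless $t=n\varphi(m)$ with $n\ge 1$ and $m\mid p+1$, so we assume this.
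The possible completions of the Hermitian lattice $T$ are as follows.
\begin{itemize}
\item[(a)] Over a prime not dividing $2mp\det K$, the completion is unimodular, and hence unique.
\item[(b)] Over the primes dividing $2m\det K$, the trace form must be even and $\psi$ must exist.
This leaves a finite list of possibilities.
Neither the list, nor the number of choices of $\psi$ for a member of the list, depends on $p$.
\item[(c)] The prime $p$ splits into $\varphi(m)/2$ places of $\Q(\zeta_m+\zeta_m^{-1})$, each with residue field $\F_p$ and inert in $\Q(\zeta_m)$.
The $p$-part of $\disc(T)$ has order $p^2$.
So $T$ is unimodular at all of these places but one, where it is as in Lemma~\ref{lem:ratio}\,(2).
Conversely, for each choice of this place, the $p$-part of $q_T$ is anisotropic and $g_T$ preserves both orientations.
\end{itemize}
By Landherr's theorem, such a collection of completions comes from a totally negative definite Hermitian lattice if and only if the norm residue symbols of the local determinants, over all places, have product $1$.
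The places in (a) contribute $1$, those in (c) contribute $-1$, and the infinite places contribute a sign that depends only on $m$ and $n$.
So the members of the list in (b) that occur do not depend on $p$, and each of them gives $\varphi(m)/2$ genera.
By~\eqref{eq:Siegel} and Lemma~\ref{lem:ratio}\,(2), the mass of each such genus is $P_n(p)$ times a constant independent of $p$.
We multiply by the number of choices of $(o,\psi)$ and add up.
\end{proof}

From now until the end of this section, we work in setting (I).
By~\eqref{eq:Burnside}, the number $N(p)$ is the sum of $w_p(\kappa)$ over all $m\mid M$ and all admissible $m$-frames $\kappa$.
Hence~\eqref{eq:inversion} and Proposition~\ref{prop:E} give a finite sum
\begin{equation}\label{eq:exact}
N(p)=\sum_{m\mid M}\ \sum_{\text{$m$-frames }\kappa}a(\kappa)\,Q_\kappa(p)\qquad(p\ge 23),
\end{equation}
whose coefficients $a(\kappa)\in\Q$ do not depend on $p$.

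Let $F(p)$ be the sum of the terms $a(\kappa)P_{t-1}(p)$ with $m\le 2$ and $t\ge 2$.
The remaining terms are multiples of $\varepsilon\,p^{t/2-1}$ with $t\le 20$, and multiples of $P_n(p)$ with $n\le 10$ that are present only when $m\mid p+1$.
They have degree at most $9$.
The prime factors of $\det K$ are at most $19$, so by quadratic reciprocity $\varepsilon$ depends only on $p\bmod M$.
So does the condition $m\mid p+1$.
This proves the formula $N(p)=F(p)+G_{p\bmod M}(p)$ of Theorem~\ref{thm:main2}.

\subsection{The leading terms}
Let $\Nw(p)$ be the sum of $1/|\Aut(S,h,o)|$ over the admissible triples.

\begin{lemma}\label{lem:auts}
We have $0\le N(p)-\Nw(p)=O(p^{17})$.
\end{lemma}

\begin{proof}
The difference is the part of~\eqref{eq:Burnside} with $g\ne\id$.
By Proposition~\ref{prop:E}, we have $w_p(\kappa)=O(p^{17})$ unless $m\le 2$ and $\rank\kappa\le 2$.
So it suffices to show that an admissible quadruple of type $m\le 2$, whose core $K$ has rank at most $2$, satisfies $g=\id$.

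Put $L:=h^\perp\subset S$.
The prime-to-$p$ part of $\disc(L)$ is cyclic of order $4$, and is glued to $\disc(\Z h)$.
Its generators have square $-1/4$ modulo $2\Z$, and $g$ acts on it trivially.
In particular, $g|_L\ne-\id$.
One of $\pm g$ is the identity on $K^\perp$.
So if $g\ne\id$, then $K\cap L=\Z v$ for a primitive vector $v$, and the reflection in $v$ preserves $L$.

Then $2v/\intf{v,v}$ lies in $L^\vee$, and its class has order $|\intf{v,v}|/2$.
This order is prime to $p$, because $\intf{v,v}$ divides $4\det K$.
Hence $\intf{v,v}$ is $-2$, $-4$ or $-8$.
In the first case, $v$ is bad.
In the second case, $v/2$ is glued to $h/2$, and $(h-v)/2\in S$ is bad.
In the third case, $v/4$ has order $4$ and square $-1/2$.
Each case is a contradiction.
\end{proof}

For a polarized lattice $K$ with $K=K^\flat$, we write $E_p(K)$ for the value of $E_p$ at the $1$-frame $(K,h,\id)$.
Let $\mu(K)$ be $(-1)^{\rank K-1}$ times the product of the exponents of the root system $R_K$.

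\begin{proposition}\label{prop:mass}
For $p\ge 23$, we have
$$
\Nw(p)=\sum_{K=K^\flat}\frac{\mu(K)}{|\OG(K,h)|}\,E_p(K).
$$
\end{proposition}

\begin{proof}
Let $(S,h,o)$ be a triple.
The primitive sublattices $K\ni h$ of $S$ with $K=K^\flat$ correspond to the flats of the reflection arrangement of $R_S$, and $\mu(K)$ is the value of the M\"obius function at such a flat~\cite[Chapter 6]{OT}.
So the sum of $\mu(K)$ over these sublattices is $1$ if $R_S$ is empty, and $0$ otherwise.
We divide by $|\Aut(S,h,o)|$ and sum over all triples.
\end{proof}

We evaluate the terms of rank at most $2$.
In rank $1$ there is only $K_0=[4]$.
A lattice $K=K^\flat$ of rank $2$ is an overlattice of the span of $h$ and a bad vector.
This span is $K_1=[4]\oplus[-2]$, or is $K_2=U(2)$ with $h=(1,1)$.
The only proper even overlattice, up to isomorphism, is $K_3=U\supset K_2$ with $h=(1,2)$.

Let $T_i$ be the complement of $K_i$, as in the proof of Proposition~\ref{prop:E}.
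For $i=0,1,3$, its discriminant form is anisotropic, so it is a maximal lattice.
Shimura's mass formula for maximal lattices~\cite[Section 7]{GHY}, written for full orthogonal groups, gives
$$
\mass(T_i)=z\,\mathcal{L}\,\lambda_2\,\lambda_p,
\qquad
z:=2^{-10}\prod_{j=1}^{9}|\zeta(1-2j)|,
$$
with the factors in Table~\ref{table:mass}.
There $\chi=\Leg{8}{\,\cdot\,}$, and $\lambda_p$ is the ratio in Lemma~\ref{lem:ratio}\,(1).

\begin{table}[ht]
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
i & T_i\otimes\Z_2 & \mathcal{L} & \lambda_2 & 2\lambda_p\\
\hline
0 & U^{10}\oplus[-4] & |\zeta(-19)|=174611/6600 & (2^{10}+1)/2 & P_{20}(p)\\
1 & U^{9}\oplus[-4]\oplus[2] & |L(-9,\chi)|=2873041 & 1/2 & P_{19}(p)-\chi(p)\,p^9\\
3 & U^{10} & |\zeta(-9)|=1/132 & 1 & P_{19}(p)-p^9
\end{array}
$$
\caption{Factors of $\mass(T_i)$}\label{table:mass}
\end{table}

The groups $\OG(q_{K_i})$ have orders $2,2,1$ for $i=0,1,3$.
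Note that $c=z\cdot 7159051/264$.
From~\eqref{eq:Emass} we obtain
\begin{align*}
E_p(K_0)&=c\,P_{20}(p),\\
E_p(K_1)&=2873041\,z\,\bigl(P_{19}(p)-\chi(p)\,p^9\bigr),\\
E_p(K_3)&=\tfrac{1}{132}\,z\,\bigl(P_{19}(p)-p^9\bigr).
\end{align*}
For $K_2$, choosing $\psi$ amounts to choosing one of the two even overlattices of $T_2$ of index $2$.
These lie in the genus of $T_3$.
Conversely, the sublattices of index $2$ in $T_3$ that lie in the genus of $T_2$ correspond to the non-zero singular vectors of the split quadratic space $T_3/2T_3$.
There are $(2^{10}-1)(2^9+1)=524799$ such vectors, and so $E_p(K_2)=524799\,E_p(K_3)$.

The groups $\OG(K_i,h)$ have orders $2,2,1$ for $i=1,2,3$.
Therefore the sum $D(p):=\sum_{i=1}^3E_p(K_i)/|\OG(K_i,h)|$ is
\begin{equation}\label{eq:D}
D(p)=\frac{c}{7159051}\Bigl(379241412\,\bigl(P_{19}(p)-\chi(p)\,p^9\bigr)+(524799+2)\bigl(P_{19}(p)-p^9\bigr)\Bigr).
\end{equation}

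\begin{proof}[End of the proof of Theorem~\ref{thm:main2}]
The terms of rank at least $3$ in Proposition~\ref{prop:mass} are $O(p^{17})$.
By Lemma~\ref{lem:auts} and~\eqref{eq:D},
$$
N(p)=c\,P_{20}(p)-D(p)+O(p^{17})
=c\,\Bigl(p^{19}-\Bigl(1+\frac{379766213}{7159051}\Bigr)p^{18}\Bigr)+O(p^{17}).
$$
This gives the two leading coefficients of $F$.
A model with a non-trivial projective automorphism contributes at least $1/2$ to $N(p)-\Nw(p)$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}\,{\rm (3)}]
By Proposition~\ref{prop:fourth}, only the second inequality remains, and we may assume $p>55$.
A triple that is not admissible contains $K_1$, $K_2$ or $K_3$ as a primitive polarized sublattice.
Hence $N(p)\ge\Nw(p)\ge c\,P_{20}(p)-D(p)$.
We have $P_{20}(p)>p^{19}-p^{18}$ and $P_{19}(p)+p^9<p^{18}$.
So $D(p)<54\,c\,p^{18}$ by~\eqref{eq:D}, and the inequality follows.
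\end{proof}

\begin{remark}
The constants in~\eqref{eq:D} admit an independent check.
On the period space of complex quartics, there is a Borcherds product of weight $54$ that vanishes to orders $1$, $14$ and $78$ along the divisors attached to $K_1$, $K_2$ and $K_3$; see~\cite{LOG}.
In agreement with this, $379241412+14\cdot 524799+78\cdot 2=54\cdot 7159051$.
\end{remark}

\section{Lines on the models}\label{sec:lines}

We now work in setting (II), with $p>10^8$ and $p\equiv 3\bmod 4$.
A quadruple and its core have the same line graph.
As in~\eqref{eq:Burnside}, we therefore have
\begin{equation}\label{eq:NGamma}
N(p,\Gamma)=\sum_{m\mid M}\ \sum_\kappa w_p(\kappa),
\end{equation}
where $\kappa$ runs through the admissible $m$-frames with line graph $\Gamma$.

Let $\mathcal{K}(\Gamma)$ be the set of admissible polarized lattices $K=K^\flat$ with line graph $\Gamma$ that embed primitively in $\Lambda$.
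If $Y$ is a complex smooth quartic with line graph $\Gamma$, then $\Pic(Y)^\flat\in\mathcal{K}(\Gamma)$.
Conversely, by the surjectivity of the period map and Saint-Donat's criterion, each member of $\mathcal{K}(\Gamma)$ is the N\'eron--Severi lattice of such a quartic.
So $\rho(\Gamma)$ is the least rank of a member of $\mathcal{K}(\Gamma)$.

\begin{lemma}\label{lem:complex}
For every triple $(S,h,o)$, the lattice $S^\flat$ has rank at most $20$ and embeds primitively in $\Lambda$.
\end{lemma}

\begin{proof}
The $1$-frame $\kappa=(S^\flat,h,\id)$ embeds in the quadruple $(S,h,o,\id)$, so $E_p(\kappa)>0$.
By Proposition~\ref{prop:E}, we have $t\ge 2$ and $\nu(\kappa)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
By Lemma~\ref{lem:complex}, every admissible triple with line graph $\Gamma$ satisfies $S^\flat\in\mathcal{K}(\Gamma)$.
This proves (1).
It also shows that only frames of rank at least $\rho(\Gamma)$ contribute to~\eqref{eq:NGamma}.

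(2) Put $d:=20-\rho(\Gamma)\ge 1$.
A frame $\kappa$ of rank at least $\rho(\Gamma)$ has $t\le d+2$.
If $m\le 2$ and $t=d+2$, then $Q_\kappa(p)=p^d+O(p^{d-1})$.
In all other cases $Q_\kappa(p)=O(p^{d-1})$; for $m\ge 3$, note that $n-1\le d/2<d$.
By~\eqref{eq:inversion}, \eqref{eq:NGamma} and Proposition~\ref{prop:E}, the asserted formula holds with
$$
c_\Gamma=\sum_{m\le 2}\ \sum_\kappa\frac{\nu(\kappa)}{|\Aut(\kappa)|},
$$
where $\kappa$ runs through the admissible $m$-frames of rank $\rho(\Gamma)$ with line graph $\Gamma$.
All terms are non-negative.
If $K\in\mathcal{K}(\Gamma)$ has rank $\rho(\Gamma)$, then the term of the $1$-frame $(K,h,\id)$ is positive.

(3) All members of $\mathcal{K}(\Gamma)$ have rank $20$.
Fix one of them, say $K$, and put $\Delta:=|\det K|$.
If $K$ is a primitive polarized sublattice of a triple $(S,h,o)$, then $S^\flat=K$ by Lemma~\ref{lem:complex}.
The triple is then admissible with line graph $\Gamma$.
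Hence the models with $S^\flat\cong K$ are the $\OG(K,h)$-orbits on the set $\mathcal{T}$ of isomorphism classes of data $(T,o,\psi)$, as in the proof of Proposition~\ref{prop:E} with $g_T=\id$.
That proof shows that $\mathcal{T}$ is non-empty if and only if $\Leg{-\Delta}{p}=-1$, which we now assume.

By the Torelli theorem over $\C$, the complex quartics with polarized N\'eron--Severi lattice $K$ are the $\OG(K,h)$-orbits on a set $\mathcal{T}'$.
This set consists of the classes of oriented positive definite lattices $T'$ of rank $2$ equipped with an isomorphism $\psi\colon-q_K\to q_{T'}$.
It suffices to find an $\OG(K,h)$-equivariant bijection between $\mathcal{T}$ and $\mathcal{T}'$.

The quadratic spaces $V=T\otimes\Q$ and $V'=T'\otimes\Q$ do not depend on the choice of $T$ and $T'$.
Each is the field $\Q(\sqrt{-\Delta})$ with a multiple of the norm form.
For both, the special orthogonal group is the group $H$ of elements of norm $1$.
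The other isometries reverse the orientation, which is taken at $p$ for $V$ and at the real place for $V'$.
Both spaces are anisotropic over $\Q_p$, so $T\otimes\Z_p$ and $T'\otimes\Z_p$ are their unique maximal lattices.

Let $\mathbb{A}$ be the ring of finite ad\`eles without the component at $p$.
By the above, $\mathcal{T}$ is the set of $H$-orbits of pairs consisting of an even ad\`elic lattice in $V\otimes\mathbb{A}$ and an isomorphism from $-q_K$ to its discriminant form.
The same holds for $\mathcal{T}'$ and $V'\otimes\mathbb{A}$.
The spaces $V$ and $V'$ are isometric over $\Q_\ell$ for all $\ell\ne p$, so the ratio of the two multiples of the norm form is a local norm at these primes.
Thus there is a $\Q(\sqrt{-\Delta})$-linear isometry $V\otimes\mathbb{A}\to V'\otimes\mathbb{A}$.
It commutes with $H$, and gives the required bijection.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lines}]
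By~\cite{DIS}, the ten complex smooth quartics with more than $52$ lines all have Picard number $20$.
Eight of them have at least $56$ lines.
In the notation of~\cite{DIS}, where the subscript is the number of lines, their transcendental lattices have the following determinants; see also~\cite[Table 1]{Deg}.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
Y & X_{64} & X''_{60},\ \overline{X}{}''_{60} & X'_{60},\ Q_{56} & \Xfs,\ \Xfsb,\ Y_{56}\\
\hline
\det T_Y & 48 & 55 & 60 & 64
\end{array}
$$
Theorem~\ref{thm:main3}\,(1) and (3) now give the list and the bound of ten.
The line graph of the general member of the one-parameter family with $52$ lines has $\rho(\Gamma)\le 19$, and the last assertion follows from Theorem~\ref{thm:main3}\,(2).
\end{proof}

\end{document}
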